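\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\title{Quadrics tangent to quadrics: complex and real asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There are $3264$ conics tangent to five general conics, and $666841088$ quadric surfaces tangent to nine general ones. We determine the growth of the corresponding number $\cC_n$ for quadrics in $n$ variables, where $N=n(n+1)/2-1$ quadrics are given:
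$$\cC_n=2^{n^2}N!\,(2e/\pi)^{n/2}\exp\big(O(\sqrt n\,\log^{3/2}n)\big).$$
Over the reals, suitable instances have $\cC_n e^{-O(n\log n)}$ real solutions, so the problem is fully real on the logarithmic scale. For random Kostlan quadrics the expected number of real solutions is
$$\cE_n=\cC_n^{3/4}\,e^{O(n^2)}=\cC_n^{3/4+o(1)}.$$
In particular, the square root law of random real algebraic geometry fails for this problem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem of Steiner and Schubert}
This paper is about the following question.
\begin{center}\emph{How many quadrics touch the given ones, and how many of them are real?}\end{center}
Fix $n\ge3$ and represent quadrics in $\mathrm P^{n-1}$ by symmetric $n\times n$ matrices. Put
$$d=\binom n2,\qquad N=d+n-1,$$
the dimensions of the flag manifold and of the space of quadrics. Two smooth quadrics $A,Q$ are \emph{tangent} if $\det(A-tQ)$ has a multiple root. Equivalently, there are $t$ and $v\ne0$ with
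\begin{equation}\label{tan}
Av=tQv,\qquad v^TQv=0.
\end{equation}
A \emph{solution} for $A_1,\dots,A_N$ is a smooth quadric tangent to all of them. We study three numbers:
\begin{itemize}
\item $\cC_n$, the number of solutions for generic complex $A_i$;
\item $\cR_n$, the largest number of real solutions for generic real $A_i$;
\item $\cE_n$, the expected number of real solutions for independent Kostlan quadrics $A_i$, that is, for independent matrices from the Gaussian orthogonal ensemble (GOE).
\end{itemize}

\subsection{Earlier work}
Chasles found $\cC_3=3264$ and Schubert \cite{Sch} found $\cC_4=666841088$. De Concini and Procesi \cite{DP} gave an algorithm for every $n$, and Brion \cite{Br} expressed such numbers as integrals over polytopes.

Fulton \cite{Fu} asked how many solutions of an enumerative problem can be real. The equality $\cR_3=\cC_3$ was proved by Ronga, Tognoli and Vust \cite{RTV} and independently by Fulton; see \cite{BST} for the history and an explicit instance. Brysiewicz, Fevola and Sturmfels \cite[Section 6]{BFS} conjecture that $\cR_4=\cC_4$.

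For averages the guiding principle is the \emph{square root law}: the expected number of real solutions should be about the square root of the complex number. This is exact for Kostlan systems of equations \cite{EK}. Basu, Lerario, Lundberg and Peterson \cite{BLLP} proved it on the logarithmic scale for lines on hypersurfaces. For $k$-planes meeting random subspaces, B\"urgisser and Lerario \cite{BuL} showed that the exponent exceeds $1/2$ for fixed $k$ but tends to $1/2$ as $k$ grows. Sharp asymptotics for fixed $k$ are in \cite{LM}, and flats tangent to random hypersurfaces are treated in \cite{KL}.

We know of no previous determination of the growth of $\cC_n$, $\cR_n$ or $\cE_n$.

\subsection{Main results}
We begin with the complex number.

\begin{thm}\label{thmC}
Let
$$U_n=2^{n^2-1}N!\;\frac{n^{n/2-2}\,\Gamma(1+n/2)}{n!\;\Gamma(3/2)^n}.$$
Then $U_n\exp(-O(\sqrt n\log^{3/2}n))\le\cC_n\le U_n$. In particular
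$$\cC_n=2^{n^2}N!\,(2e/\pi)^{n/2}\exp\big(O(\sqrt n\log^{3/2}n)\big).$$
\end{thm}

The next result answers Fulton's question for this family up to terms of lower order.

\begin{thm}\label{thmR}
We have $\cR_n\ge4^d\,(n-1)!\,(d-n+1)!$. Consequently both $\log\cR_n$ and $\log\cC_n$ are equal to
$$n^2\log n-\frac{1-\log2}{2}\,n^2+O(n\log n).$$
\end{thm}

Our main result concerns the average.

\begin{thm}[The three-quarters law]\label{thmE}
As $n\to\infty$,
$$\log\cE_n=\tfrac34\,n^2\log n+O(n^2),\qquad\text{hence}\qquad\lim_{n\to\infty}\frac{\log\cE_n}{\log\cC_n}=\frac34.$$
\end{thm}

\begin{rk}
Here is an informal reason for the exponent. A quadric with widely separated eigenvalues is close to a flag. It is tangent to $A_i$ roughly when one of the $n-1$ members of that flag is. Choosing a member for each $i$ gives about $n^N$ problems on the flag manifold, each with about $n^N$ complex solutions. The square root affects only the second factor, which leaves $n^{3N/2}$ out of $n^{2N}$.
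\end{rk}

\begin{rk}
Theorem \ref{thmR} is asymptotic and does not decide whether $\cR_4=\cC_4$. In Theorem \ref{thmE} we do not determine the term of order $n^2$.
\end{rk}

\begin{rk}
The use of zonoids and of spectral coordinates in Section \ref{secE} follows \cite{BuL}. Finite symmetry groups are used in \cite{LM} to simplify the resulting convex bodies. We use them for a similar purpose in Lemma \ref{small} and in Section \ref{seclow}.
\end{rk}

\subsection{Structure of the paper}
Section \ref{secP} states the known results that we need. Sections \ref{secC}, \ref{secR} and \ref{secE} prove Theorems \ref{thmC}, \ref{thmR} and \ref{thmE}. The letters $c,C$ denote positive absolute constants, and $[k]=\{1,\dots,k\}$.

\section{Preliminaries}\label{secP}

\subsection{Complete quadrics}
On the variety of complete quadrics, let $\mu_k$ be the class of tangency to a $k$-dimensional linear subspace of $\mathbb C^n$. Put $\rho_i=(n+1)/2-i$. We use the following facts from \cite{DP}.

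Tangency to a smooth quadric has the ample class $\mathcal L=2(\mu_1+\dots+\mu_{n-1})$, and $\cC_n=\mathcal L^N$. The space $H^0(m\mathcal L)$ is the multiplicity free sum of the duals of the irreducible $SL_n$-modules whose highest weights are the dominant weights of the form
$$4m\rho-2\sum_kc_k(e_k-e_{k+1}),\qquad c_k\in\mathbb Z_{\ge0}.$$

By Kleiman's transversality theorem, for generic $A_i$ each solution touches each $A_i$ at exactly one point. For a real solution of a generic real instance, $t$ and $[v]$ in \eqref{tan} are therefore unique and real.

For $s\in\R^{n-1}$ put $s_0=s_n=0$ and $x_i=\rho_i-s_i+s_{i-1}$. Let
$$\Pi=\{s\ge0:\ x_1>\dots>x_n\},\qquad\Delta(x)=\prod_{i<j}(x_i-x_j).$$

\begin{prop}[A case of \cite{Br}]\label{brion}
We have $\cC_n=2^{n^2-1}N!\,J_n$, where $J_n=\int_\Pi\Delta(x)/\Delta(\rho)\,ds$.
\end{prop}

\begin{proof}
Put $c_k=2ms_k$, so that the highest weight is $4mx$. Weyl's dimension formula and a Riemann sum give $\dim H^0(m\mathcal L)\sim(4m)^d(2m)^{n-1}J_n$.
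\end{proof}

For instance $J_3=17/160$, which gives $3264$.

\subsection{Convexity}
Let $\nu$ be a finite measure on $\R^N$ with finite first moment. The function $h(z)=\int|\langle\xi,z\rangle|\,\nu(d\xi)$ is the support function of a zonoid $Z$, and
\begin{equation}\label{zon}
\int|\det(\xi_1,\dots,\xi_N)|\,d\nu^{\otimes N}=N!\,2^{-N}\vol(Z);
\end{equation}
see \cite[Section 5.3]{Sc}. We also use Fradelizi's inequality \cite{Fr}: a log-concave probability density $g$ on $\R^M$ with mean zero satisfies $g(0)\ge e^{-M}\sup g$.

\subsection{Random matrices}
The circular orthogonal ensemble (COE) has density proportional to $\prod_{i<j}|e^{\mathrm i\theta_i}-e^{\mathrm i\theta_j}|$ on $[0,2\pi]^n$. By Dyson's formula \cite{Me}, the integral of this product is
\begin{equation}\label{dyson}
(2\pi)^n\,\Gamma(1+n/2)\,\Gamma(3/2)^{-n}.
\end{equation}
We need a weak consequence of \cite[Section 1]{CMN}. With probability at least $1/2$, the number of COE points in every arc differs from its mean by at most $C\log n$.

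A GOE matrix $G_j$ of size $j$ has independent centered Gaussian entries, of variance $1$ above the diagonal and $2$ on it. By \cite{BoL}, $|\det G_j|$ is distributed as
$$\sqrt2\,\chi_1\,\chi_3^2\chi_5^2\cdots\chi_j^2\quad(j\text{ odd}),\qquad
\chi_1\sqrt{\chi_1^2+2\chi_j^2}\;\chi_3^2\chi_5^2\cdots\chi_{j-1}^2\quad(j\text{ even}),$$
with independent $\chi$ variables. Hence $m_j=\E|\det G_j|$, with $m_0=1$, satisfies
\begin{equation}\label{mj}
m_j\ge c\,2^{j/2}\,\Gamma(1+j/2),\qquad\E(\det G_j)^2\le C(j+1)\,m_j^2.
\end{equation}
The scalar part of $G_j$ has variance $2/j$ and is independent of the traceless part. So each eigenvalue has density at most $\sqrt{j/4\pi}$, and
\begin{equation}\label{weg}
\Pb(\|G_j^{-1}\|>T)\le j^{3/2}/T.
\end{equation}

\section{The complex number}\label{secC}

We compare $J_n$ with Dyson's integral. On the simplex
$$\mathcal A=\{s:\ x_1>\dots>x_n>x_1-n\}$$
define the log-concave function
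$$f(s)=\prod_{i<j}\frac{\sin(\pi(x_i-x_j)/n)}{\sin(\pi(j-i)/n)}.$$
View the $x_i$ as points on a circle of length $n$, and $s$ as an $n$-periodic sequence. The gaps between the points are
$$g_i=1+s_{i+1}-2s_i+s_{i-1}.$$
Since $g_n=1+s_1+s_{n-1}$, we have $\Pi=\mathcal A\cap\{s\ge0\}$.

We have $dg_1\cdots dg_{n-1}=n\,ds$ and $\prod_{i<j}2\sin(\pi(j-i)/n)=n^{n/2}$. A configuration of labelled points is given by its gaps, one of $(n-1)!$ cyclic orders, and the position of one point. So \eqref{dyson} gives
$$K_n:=\int_{\mathcal A}f\,ds=\frac{n^{n/2-1}\,\Gamma(1+n/2)}{n!\;\Gamma(3/2)^n}.$$
In this section $\Pb$ is the probability with density $f/K_n$. It describes the COE seen from one of its points. It is invariant under the cyclic shift $s_k\mapsto s_{k+1}-s_1$. Put $\osc s=\max s-\min s$.

\begin{prop}\label{sand}
Let $H_m=1+\frac12+\dots+\frac1m$. For every $h>0$,
$$\frac{K_n}n\,e^{-2H_{n-1}h}\;\Pb(\osc s\le h)\le J_n\le\frac{K_n}n.$$
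\end{prop}

\begin{proof}
The function $\varphi(u)=\log\big(u/\sin(\pi u/n)\big)$ is even and convex on $(-n,n)$. Thus $\Phi(x)=\sum_{i<j}\varphi(x_i-x_j)$ is symmetric and convex, and
$$\Delta(x)/\Delta(\rho)=f(s)\,e^{\Phi(x)-\Phi(\rho)}.$$
For $s\in\Pi$ the vector $x$ is majorized by $\rho$. It is then an average of permutations of $\rho$, so $\Phi(x)\le\Phi(\rho)$.

The sum of $\cot(\pi m/n)$ over $1\le m<n$ vanishes, so $\partial_i\Phi(\rho)=H_{n-i}-H_{i-1}$. By convexity, for $s\in\Pi$,
$$\Phi(x)-\Phi(\rho)\ge-\sum_k\Big(\frac1k+\frac1{n-k}\Big)s_k\ge-2H_{n-1}\max s.$$

Finally we use the classical cycle lemma. The periodic sequence $s$ almost surely has a unique minimum in each period, and $s\ge0$ says that it occurs at index $0$. So $\Pb(\mathcal F\cap\{s\ge0\})=\Pb(\mathcal F)/n$ for every shift invariant event $\mathcal F$. Apply this to the whole space and to $\{\osc s\le h\}$.
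\end{proof}

\begin{lemma}\label{small}
For large $n$ and integers $1\le L<n$,
$$\Pb(\osc s\le CL\log n)\ge\exp\big(-C(n/L)\log n\big).$$
\end{lemma}

\begin{proof}
Put $u_i=s_i-s_{i-1}=\rho_i-x_i$. These numbers have sum zero. Each $|u_i-u_j|$ is at most one plus the largest deviation of the number of points in an arc from its mean. Hence
$$\mathcal B=\{\max_i|u_i|\le C\log n\}$$
has probability at least $1/2$. This set is convex and shift invariant. Conditionally on $\mathcal B$, the law of $s$ is log-concave. All $u_i$ have the same conditional mean, which must be zero, so $s$ is centered.

Let $M=\lfloor(n-1)/L\rfloor$, and let $g$ be the conditional density of $Y=(s_L,s_{2L},\dots,s_{ML})$. It is log-concave, centered, and supported in $[-n^2,n^2]^M$. For $0<\lambda<1$, Fradelizi's inequality gives
$$g(\lambda y)\ge g(0)^{1-\lambda}g(y)^\lambda\ge e^{-M}g(y).$$
Taking $\lambda=n^{-2}$, we get $\Pb(\|Y\|_\infty\le1\mid\mathcal B)\ge(en^2)^{-M}$. On $\mathcal B\cap\{\|Y\|_\infty\le1\}$ every $|s_k|$ is at most $1+CL\log n$.
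\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Combine Propositions \ref{brion} and \ref{sand} with Lemma \ref{small}, taking $L=\lceil\sqrt{n/\log n}\,\rceil$. Stirling's formula gives $K_n=(2e/\pi)^{n/2}n^{O(1)}$.
\end{proof}

\section{Many real solutions}\label{secR}

\subsection{From flags to quadrics}
Let $F$ be a real flag with adapted basis $f_1,\dots,f_n$. Write $\tau_k^F(Q)$ for the leading $k\times k$ minor of $Q$ in this basis, with $\tau_0^F=1$.

Given real flags $F^1,\dots,F^N$, call a smooth real quadric $Q$ \emph{regular} if the following two conditions hold.
\begin{itemize}
\item For each $i$, exactly one minor $\tau^{F^i}_{k_i}$ vanishes at $Q$.
\item These $N$ minors have independent differentials at $Q$.
\end{itemize}
The degeneration of a quadric to a flag goes back to Schubert. For conics, the real splitting in the next lemma is the one used in \cite{RTV} and by Fulton.

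\begin{lemma}\label{split}
If some $N$ real flags have $m$ regular quadrics, then $\cR_n\ge2^Nm$.
\end{lemma}

\begin{proof}
In the basis adapted to $F^i$, let $A_i=\diag(a_1,\dots,a_n)$ with $a_j=(-1)^j\zeta^{2(n-j)}$. Fix a regular $Q_0$ and an index $i$, and write $k=k_i$. For $t=\theta\zeta^{1-2(n-k)}$, expansion in principal minors gives
$$\frac{\det(Q-tA_i)}{\prod_{j>k}(-ta_j)}=\tau_k(Q)+\zeta\,\psi(Q,\theta,\zeta).$$
Here $\psi$ is a polynomial in $Q,\theta^{\pm1},\zeta$, and
$$\psi(Q,\theta,0)=(-1)^{k+1}\big(\tau_{k-1}\theta-\tau_{k+1}/\theta\big).$$

When $\tau_k=0$, the Desnanot--Jacobi identity shows that $\tau_{k-1}\tau_{k+1}$ is minus a square. So this product is negative at $Q_0$. Hence $\theta\mapsto\psi(Q_0,\theta,0)$ has two real nondegenerate critical points, with nonzero critical values of opposite signs.

The critical values extend to analytic functions $\psi_i^\pm(Q,\zeta)$ near $(Q_0,0)$. For $\zeta\ne0$, either of the equations
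$$\tau_{k_i}^{F^i}(Q)+\zeta\psi_i^\pm(Q,\zeta)=0$$
implies that $Q$ is tangent to $A_i$.

Choose a sign for each $i$. For small $\zeta\ne0$, the implicit function theorem gives a real nondegenerate solution near $Q_0$. The $2^N$ solutions are distinct, because the signs of the $\tau_{k_i}^{F^i}(Q)$ determine the choice. They persist under small perturbations of the $A_i$, so the $A_i$ can be taken generic.
\end{proof}

\subsection{Real Schubert problems}
Let $V$ be a flag in the dual space, with adapted basis of linear forms $\ell_1,\dots,\ell_n$. Put
$$P_k^F(V)=\det(\ell_a(f_b))_{a,b\le k}.$$
The equation $P_k^F=0$ defines a Schubert divisor, whose class we call $\omega_k$. The next lemma is due to Sottile \cite{So}. We recall his argument because we need all lists at once.

\begin{lemma}\label{sot}
There is a nonempty open set of real flags $F^1,\dots,F^d$ with the following property. For every list $(k_i)\in[n-1]^d$, all complex solutions of $P_{k_1}^{F^1}=\dots=P_{k_d}^{F^d}=0$ are real and nondegenerate.
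\end{lemma}

\begin{proof}
We choose the flags inductively. After $r$ steps we require that, for every list and every Schubert variety of dimension $r$, the first $r$ equations have only real nondegenerate solutions on that variety, all in its open cell. This is trivial for $r=0$.

Take a real flag with no zero Pl\"ucker coordinate, and move it by a regular one-parameter subgroup of the diagonal torus. For a suitable such subgroup, the rescaled function $P_k^F$ tends, on every Schubert variety $X$, to the extremal Pl\"ucker coordinate of $X$.

Suppose $\dim X=r+1$. By Monk's rule, the divisor of that coordinate is a reduced union of Schubert varieties of dimension $r$. Since $X$ is normal, it is smooth along their open cells. By induction the limit system has only real nondegenerate solutions. By compactness of $X$ the same holds near the limit.

Choose $F^{r+1}$ generic among these flags. Its divisors then miss the finitely many solutions of the first $r$ equations on the boundary of $X$. This completes the induction, and the final property is open.
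\end{proof}

\subsection{Proof of Theorem \ref{thmR}}
Take generic flags in the open set of Lemma \ref{sot}. By Kleiman's theorem, a solution $V$ for a list $(k_i)$ has $P_l^{F^i}(V)\ne0$ whenever $l\ne k_i$. In particular, different lists have different solutions.

We add $n-1$ further flags. For $i\le n-1$, let $F^i(s)$ be obtained from $F^i$ by replacing $f_b$ with $f_b+sf_{b+1}$ for all $b<n$.

Fix a list in which $k_1,\dots,k_{n-1}$ is a permutation of $[n-1]$. Fix a solution $V_0$ for it, with basis $\ell_j^0$. Put
$$\ell_j=\ell_j^0+\sum_{m>j}y_{jm}\ell_m^0,\qquad Q(y,\eta)=\sum_j\lambda_j\ell_j^2,\qquad\lambda_1=1,\quad\lambda_{j+1}=-\eta_j^2\lambda_j.$$
The $y_{jm}$ are coordinates on the flag manifold near $V_0$. Where all $\eta_j\ne0$, the pair $(y,\eta)$ gives local coordinates on the space of smooth quadrics, and $Q$ determines $y$ and the $\eta_j^2$.

By the Cauchy--Binet formula,
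\begin{equation}\label{cb}
\tau_k^F(Q)=\lambda_1\cdots\lambda_k\,\big((P_k^F)^2-\eta_k^2\,S_k^F\big).
\end{equation}
Here $S_k^F$ is a polynomial in $(y,\eta)$. At $\eta=0$ it is the square of the minor of $(\ell_a(f_b))$ with rows $[k-1]\cup\{k+1\}$ and columns $[k]$.

For $F=F^i$ and $k=k_i$, we have $P_k^F=0$ and $P_{k-1}^FP_{k+1}^F\ne0$ at $V_0$. By the Desnanot--Jacobi identity that minor is nonzero. So is the minor with rows $[k]$ and columns $[k-1]\cup\{k+1\}$. For $i\le n-1$ the second minor equals
$$\dot P_i:=\partial_sP_{k_i}^{F^i(s)}(V_0)\big|_{s=0}.$$
Thus $\dot P_i\ne0$, and $S_{k_i}^{F^i}=u_i^2$ near $(y,\eta)=0$ with $u_i>0$ analytic. Write $u_{i,s}$ for the corresponding function of $F^i(s)$.

Put $\epsilon_i=1$ for $i\le n-1$, choose $\epsilon_i=\pm1$ freely for $n\le i\le d$, and consider the $N$ equations
$$P_{k_i}^{F^i}=\epsilon_i\eta_{k_i}u_i\quad(i\le d),\qquad P_{k_i}^{F^i(s)}=-\eta_{k_i}u_{i,s}\quad(i\le n-1).$$
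At $s=0$ the origin is a nondegenerate solution. Indeed, subtracting the paired linearized equations forces $\eta=0$, and Lemma \ref{sot} then forces $y=0$.

So there is a real solution for small $s$. Subtracting the paired equations again gives
$$\eta_{k_i}=-\frac{\dot P_i}{2u_i(0)}\,s+O(s^2)\qquad(i\le n-1).$$
For small $s\ne0$ all $\eta_k$ are therefore nonzero, with signs independent of $\epsilon$. By \eqref{cb}, $Q$ is regular for our $N$ flags, and it determines $\epsilon$. Quadrics coming from different $V_0$ are distinct, since their flags of dominant eigenspaces tend to $V_0$ as $s\to0$.

We have found $(n-1)!\,2^{d-n+1}I$ regular quadrics, where
$$I=\int\omega_1\cdots\omega_{n-1}\,(\omega_1+\dots+\omega_{n-1})^{d-n+1}.$$
The degree formula for the flag manifold reads
$$\int\Big(\sum a_k\omega_k\Big)^d=d!\,p(a),\qquad p(a)=\prod_{i<j}\frac{a_i+\dots+a_{j-1}}{j-i}.$$
The polynomial $p$ has nonnegative coefficients and is divisible by $a_1\cdots a_{n-1}$. Hence
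$$I=(d-n+1)!\;\partial_1\cdots\partial_{n-1}p(1,\dots,1)\ge(d-n+1)!\;p(1,\dots,1)=(d-n+1)!.$$
Lemma \ref{split} now gives the lower bound for $\cR_n$. The asymptotic statement follows from $\cR_n\le\cC_n\le U_n$ and Stirling's formula. \qed

\section{The average number of real solutions}\label{secE}

\subsection{An integral formula}
For an invertible real symmetric matrix $Q$, let
$$\Sigma_Q=\{v\in S^{n-1}:v^TQv=0\}.$$
For $v\in\Sigma_Q$ put $W=\{v,Qv\}^\perp$, and write $M_W$ for the compression of a matrix $M$ to $W$. Let $G=G_n$ and $\kappa_n=2^{-1/2}(2\pi)^{-n/2}$. Define $\nu_Q$ to be the measure on $\Sigma_Q$ whose density with respect to $(n-2)$-dimensional volume is
\begin{equation}\label{nu}
\frac{\kappa_n}2\int_\R|t|\,|Qv|\,e^{-t^2|Qv|^2/2}\;\E\big|\det(G-tQ)_W\big|\,dt.
\end{equation}

Let $x\mapsto Q(x)$ be a smooth family of such matrices with $r$ parameters, and let $A_1,\dots,A_r$ be independent GOE matrices. A \emph{contact} is a real tuple $(x,t_1,[v_1],\dots,t_r,[v_r])$ such that \eqref{tan} holds for each $(A_i,Q(x),t_i,v_i)$.

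\begin{prop}\label{rice}
Almost surely all contacts are nondegenerate. Their expected number is
$$\int\!\!\int\Big|\det\big(v_i^T\,\partial_jQ(x)\,v_i\big)_{i,j\le r}\Big|\;d\nu_{Q(x)}^{\otimes r}\,dx.$$
\end{prop}

\begin{proof}
The tuples $(x,t_i,v_i)$ with $v_i\in\Sigma_{Q(x)}$ form a manifold of dimension $rn$. Contacts are the zeros, modulo $v_i\mapsto-v_i$, of the Gaussian field $(M_iv_i)_{i\le r}$, where $M_i=A_i-t_iQ(x)$.

The map $A\mapsto Av$ is onto, so by Sard's theorem the zeros are almost surely nondegenerate. We may then apply the Kac--Rice formula \cite[Chapter 6]{AW}. The vector $Av$ has covariance $I+vv^T$, so its density at $tQv$ is $\kappa_ne^{-t^2|Qv|^2/2}$. The compression of $A$ to $v^\perp$ is independent of $Av$.

It remains to compute the Jacobian at a zero. The component of $M_iv_i$ along $v_i$ has derivative $-t_iv_i^T\partial_jQv_i$ in the direction $x_j$, and derivative zero in the directions of the $t$'s and $v$'s. So the Jacobian is block triangular. For fixed $x$, the remaining block with index $i$ is the map
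$$\R\times W_i\to v_i^\perp,\qquad(\dot t,\dot v)\mapsto-\dot t\,Qv_i+M_i\dot v.$$
Its determinant is $\pm|Qv_i|\det(M_i)_{W_i}$. This gives \eqref{nu}, where the factor $1/2$ accounts for $\pm v_i$.
\end{proof}

Up to a null set, each real quadric is $o\diag(q)o^T$, with $o\in O(n)$ unique up to the signs of its columns and with $q$ in
$$\Lambda=\{q:\ 0<|q_1|<\dots<|q_{n-1}|<q_n=1\}.$$
On $\Lambda$ use the coordinates $y_k=\log|q_k/q_{k+1}|$. On skew matrices use the norm $|X|^2=\sum_{i<j}X_{ij}^2$. The flag manifold then has volume
$$\mathsf v_n=\prod_{k=1}^n\frac{\pi^{k/2}}{\Gamma(k/2)}=n^{-n^2/4}e^{O(n^2)}.$$

At $Q=\diag(q)$, a skew matrix $X$ and a vector $z\in\R^{n-1}$ give the variation
$$\dot Q=XQ-QX+\sum_kz_k\,\partial_{y_k}Q.$$
We have $v^T\dot Qv=\langle\alpha(v),X\rangle+\langle\beta(v),z\rangle$, where
$$\alpha(v)=2\,v\wedge Qv,\qquad\beta_k(v)=\sum_{i\le k}q_iv_i^2.$$
Put $\xi=(\alpha,\beta)\in\R^N$ and $\nu_q=\nu_Q$. Proposition \ref{rice} and orthogonal invariance give
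\begin{equation}\label{En}
\cE_n=\mathsf v_n\int_\Lambda\int\big|\det(\xi(v_1),\dots,\xi(v_N))\big|\;d\nu_q^{\otimes N}\,dy.
\end{equation}
By \eqref{zon}, the inner integral is $N!\,2^{-N}\vol(Z_q)$, where $Z_q$ is the zonoid with support function
$$h_q(X,z)=\int|v^T\dot Qv|\,\nu_q(dv).$$

\subsection{The upper bound}

\begin{lemma}\label{mass}
For every $q\in\Lambda$ we have $\int|\alpha|\,d\nu_q\le3n^2$.
\end{lemma}

\begin{proof}
Let $X=a\wedge b$ with $a,b$ orthonormal, and put $Q(\theta)=e^{\theta X}Qe^{-\theta X}$. By Proposition \ref{rice} and invariance, the expected number of contacts along this circle is $2\pi h_q(X,0)$.

Put $p(\theta,t)=\det(A-tQ(\theta))$. In a basis starting with $a,b$, only two rows and two columns depend on $\theta$. So $e^{4\mathrm i\theta}p$ is a polynomial of bidegree at most $(8,n)$ in $(e^{\mathrm i\theta},t)$.

Matrices of corank at least two have codimension three. Almost surely, then, $A-tQ(\theta)$ has corank at most one for all real $\theta,t$. Near a contact, on the complex curve $p=0$, its adjugate is $\gamma vv^T$ with $\gamma\ne0$, so that $\partial_tp=-\gamma\,v^TQ(\theta)v$.

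Nondegenerate contacts thus give distinct isolated complex solutions of $p=\partial_tp=0$. By the bihomogeneous B\'ezout theorem there are at most $8(2n-1)$ of these. Hence $h_q(X,0)\le8n/\pi$.

Now average over uniformly random orthonormal pairs $(a,b)$. For a decomposable bivector $\alpha$, the mean of $|\langle\alpha,a\wedge b\rangle|$ is $|\alpha|/(n-1)$. The lemma follows.
\end{proof}

Expand the determinant in \eqref{En} along the $n-1$ coordinates $\beta$, and bound the complementary minors by Hadamard's inequality. Lemma \ref{mass} gives
$$\cE_n\le\mathsf v_n\binom N{n-1}(3n^2)^d\int_\Lambda\int\big|\det(\beta(v_1),\dots,\beta(v_{n-1}))\big|\;d\nu_q^{\otimes(n-1)}\,dy.$$
By Proposition \ref{rice}, the last integral is the expected number of contacts of the diagonal family with $n-1$ random quadrics.

With the normalization $v_i^Tv_i=1$, these contacts are nondegenerate solutions of $(n-1)(n+2)$ equations of degree at most three in as many unknowns. There are at most $3^{(n-1)(n+2)}$ of them. Therefore
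\begin{equation}\label{up}
\cE_n\le n^{-n^2/4}\,n^{n^2}e^{O(n^2)}=n^{3n^2/4}e^{O(n^2)}.
\end{equation}

\subsection{The lower bound}\label{seclow}
Let $n$ be large and put $\delta=e^{-n}$. We restrict \eqref{En} to
$$\Lambda_0=\{q:\ q_kq_{k+1}<0\text{ and }\delta^2/e\le|q_k/q_{k+1}|\le\delta^2\text{ for all }k\},$$
which has volume one. We write $\tO(b)$ for a quantity of size at most $n^Cb$. All estimates are uniform in $q\in\Lambda_0$ and in $k\in[n-1]$.

For each $k$, let $u$ be uniform on $S^{k-1}$ and let $w=(w_{k+1},\dots,w_n)$ be an independent standard Gaussian vector. The event
$$\Omega_k=\{|u_k|\ge n^{-4},\ |w_{k+1}|\ge n^{-4},\ |w|\le n^2\}$$
has probability $1-O(n^{-3})$. On it,
$$a:=\sum_{i\le k}q_iu_i^2=q_ku_k^2\,(1+\tO(\delta^2)),\qquad b:=\sum_{j>k}\frac{w_j^2}{q_j}=\frac{w_{k+1}^2}{q_{k+1}}\,(1+\tO(\delta^2)).$$
These two numbers have opposite signs. Put
$$t=\sqrt{-b/a},\qquad D=tQ=\diag(D_i),\qquad v=r\,\big(u,(w_j/D_j)_{j>k}\big),$$
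where $r>0$ makes $|v|=1$. Then $v^TDv=r^2(ta+b/t)=0$.

Up to factors $n^{O(1)}$, both $|D_k|$ and $|D_{k+1}|^{-1}$ equal $\delta$. Hence
\begin{equation}\label{approx}
r=1+\tO(\delta^2),\qquad v=(u,0)+\tO(\delta),\qquad Dv=(0,w)+\tO(\delta).
\end{equation}

\begin{prop}\label{window}
With $t$ and $v$ so defined for each $k$,
$$h_q(X,z)\ge c\sum_{k=1}^{n-1}\sqrt k\;\E\big[\,|t\,v^T\dot Qv|\;;\,\Omega_k\big].$$
\end{prop}

\begin{proof}
\emph{Change of variables.} In \eqref{nu} keep only $t=e^s>0$, and for the moment let $t$ and $v$ vary freely, with $D=tQ$. The bordered matrix
$$B=\begin{pmatrix}G-D&v&Dv\\ v^T&0&0\\ (Dv)^T&0&0\end{pmatrix}$$
satisfies $|\det B|=|Dv|^2\,|\det(G-D)_W|$ for $v\in\Sigma_Q$.

Write $\sigma$ for surface measure on a sphere and $\delta_0$ for the Dirac measure. By the coarea formula, volume on $\Sigma_Q$ is $2|Dv|\,\delta_0(v^TDv)\,d\sigma(v)$. Thus
$$h_q(X,z)\ge\kappa_n\int_\R\int_{S^{n-1}}|t\,v^T\dot Qv|\;e^{-|Dv|^2/2}\;\E|\det B|\;\delta_0(v^TDv)\,d\sigma(v)\,ds.$$
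For fixed $s$, the substitution $v=r(u,(w_j/D_j))$ gives
$$d\sigma(v)=r^n\prod_{j>k}|D_j|^{-1}\,d\sigma(u)\,dw.$$
For fixed $(u,w)\in\Omega_k$, integrating $\delta_0(r^2(ta+b/t))$ over $s$ selects $t=\sqrt{-b/a}$. It produces the factor
$$\frac t{2r^2|b|}=(1+o(1))\,\frac{|D_{k+1}|}{2w_{k+1}^2}.$$
This value of $t$ is within a factor $n^{O(1)}$ of $|q_kq_{k+1}|^{-1/2}$. So different $k$ correspond to disjoint parts of the integral.

\emph{The determinant.} We claim that on $\Omega_k$
\begin{equation}\label{detB}
\E|\det B|\ge\frac14\,m_{k-1}\,\frac{w_{k+1}^2}{|D_{k+1}|}\prod_{j>k}|D_j|.
\end{equation}
Let $G^{(k)}$ be the leading $k\times k$ block of $G$. Let $G'$ be its compression to $u^\perp$, a GOE matrix of size $k-1$. By \eqref{weg} and Markov's inequality, the event
$$\mathcal G=\{\|G\|\le n^5,\ \|G'^{-1}\|\le n^5\}$$
fails with probability $O(n^{-3})$. By \eqref{mj} and the Cauchy--Schwarz inequality, $\E[\,|\det G'|\,;\mathcal G]\ge m_{k-1}/2$.

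For $k<j\le n$, multiply row and column $j$ of $B$ by $|D_j|^{-1/2}$. Multiply the last row and column by $|D_{k+1}|^{1/2}$. On $\mathcal G$ the result is $B_0+\tO(\delta^{1/2})$, where, after reordering the indices,
$$B_0=\begin{pmatrix}G^{(k)}&u\\ u^T&0\end{pmatrix}\oplus\begin{pmatrix}\pm1&w_{k+1}\\ w_{k+1}&0\end{pmatrix}\oplus\diag(\pm1,\dots,\pm1).$$
We have $|\det B_0|=w_{k+1}^2|\det G'|$, and $\|B_0^{-1}\|=\tO(1)$ on $\mathcal G$. So the rescaled matrix has absolute determinant at least $\frac12|\det B_0|$. This proves \eqref{detB}.

\emph{Conclusion.} In the product of the three factors, the $D_j$ and $w_{k+1}$ cancel. By \eqref{approx}, $e^{-|Dv|^2/2}=(1+o(1))e^{-|w|^2/2}$. The contribution of $k$ is therefore at least $c\,\E[\,|tv^T\dot Qv|\,;\Omega_k]$ times
$$\kappa_n\,(2\pi)^{(n-k)/2}\,\sigma(S^{k-1})\,m_{k-1}=\frac{2^{(1-k)/2}\,m_{k-1}}{\Gamma(k/2)}.$$
By \eqref{mj} this is at least $c\sqrt k$.
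\end{proof}

\begin{prop}\label{ell}
Put $\|X\|_*^2=\sum_{i<j}(j-i)^2X_{ij}^2$. For $q\in\Lambda_0$,
$$h_q(X,z)\ge c\,\big(\|X\|_*+\delta^2|z|\big).$$
\end{prop}

\begin{proof}
\emph{The case $z=0$.} Let $X^{(k)}$ be the block $(X_{ij})_{i\le k<j}$, and put $Y=u^TX^{(k)}w$. By \eqref{approx}, on $\Omega_k$,
$$t\,v^T\dot Qv=2v^TXDv=2Y+\tO(\delta)|X|.$$
We have $\E Y^2=|X^{(k)}|^2/k$ and $\E Y^4\le9(\E Y^2)^2$. H\"older's inequality gives $\E|Y|\ge\frac13(\E Y^2)^{1/2}$. Removing the complement of $\Omega_k$ loses only $o(1)(\E Y^2)^{1/2}$. By Proposition \ref{window},
$$h_q(X,0)\ge c\sum_k|X^{(k)}|-\tO(\delta)|X|.$$
The entry $X_{ij}$ lies in exactly $j-i$ blocks. By the triangle inequality, $\sum_k|X^{(k)}|\ge\|X\|_*\ge|X|$. Thus $h_q(X,0)\ge c\|X\|_*$.

\emph{The case $X=0$.} Choose $k$ with $|z_k|$ maximal and keep only this term in Proposition \ref{window}. On $\Omega_k$,
$$|t\beta_k(v)|=r^2t|a|\ge n^{-C}\delta.$$
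For $l<k$ we have $t\beta_l(v)=\tO(\delta^3)$. For $l>k$ we have $t\beta_l(v)=-\sum_{j>l}D_jv_j^2=\tO(\delta^3)$. Hence $h_q(0,z)\ge\delta^2|z|$.

\emph{The general case.} Conjugation by a diagonal sign matrix preserves $Q$, $\nu_q$ and $z$. The average of $X$ over these conjugations is zero. By convexity, $h_q(0,z)\le h_q(X,z)$. It follows that
$$h_q(X,0)\le h_q(X,z)+h_q(0,-z)\le2h_q(X,z).$$
So $h_q(X,z)\ge\frac13\big(h_q(X,0)+h_q(0,z)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
For $q\in\Lambda_0$, Proposition \ref{ell} shows that $Z_q$ contains an ellipsoid with semiaxes $c(j-i)$ for $i<j$, and $n-1$ further semiaxes $c\delta^2$. Let $b_N$ be the volume of the unit ball of $\R^N$. By \eqref{En} and \eqref{zon},
$$\cE_n\ge\mathsf v_n\cdot N!\,b_N\cdot\prod_{i<j}(j-i)\cdot(c/2)^N\delta^{2(n-1)}.$$
Up to factors $e^{O(n^2)}$, the four terms are $n^{-n^2/4}$, $n^{n^2/2}$, $n^{n^2/2}$ and $1$. This matches \eqref{up}. Finally, $\log\cC_n=n^2\log n+O(n^2)$ by Theorem \ref{thmC}.
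\end{proof}

\end{document}
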